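# On the canonical volume of subvarieties passing through $p$ general points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge 2$ and $1\le k\le n-1$ be integers, and let $X$ be a complex projective $n$-fold of general type. Chen, Lazarsfeld and Moretti have shown that the least canonical volume of a $k$-dimensional subvariety through $p$ general points of $X$ lies between two positive multiples of $p$.

We determine the exact rate of growth when the Seshadri constant of $K_X$ at a very general point exceeds an explicit number depending on $n$ and $k$. The least volume is then at least $(n-k)^k\,n!\,p$ for every $p$, and it exceeds this number by a quantity of exact order $p^{1-1/n}$. Complete intersections are therefore asymptotically optimal. Examples show that a hypothesis of this kind is necessary.

Under a weaker hypothesis, a covering family of $k$-folds of canonical volume $v$ has dimension at most $v/(k+1)!$. This constant is also optimal. Both results come from a count of sections on Frobenius neighbourhoods.

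## 1. Introduction

### 1.1. The numbers $v_k(X;p)$

Let $X$ be a smooth complex projective variety of dimension $n\ge2$. We fix an integer $k$ with $1\le k\le n-1$, and we write throughout
$$m=n-k.$$
The *canonical volume* of a $k$-dimensional variety is the volume
$$\operatorname{vol}(K_Z)=\limsup_{r\to\infty}\ k!\,h^0(Z,rK_Z)/r^k$$
of any smooth projective model $Z$. For a curve of genus $g\ge2$ it is $2g-2$.

**Definition 1.1.** A *family of $k$-folds* in $X$ consists of

- a smooth projective morphism $\mathcal Z\to S$ onto a smooth irreducible variety, with connected fibres $Z_t$ of dimension $k$;
- a morphism $\mathcal Z\to X$ whose restriction $f_t:Z_t\to X$ is birational onto its image for general $t$.

The family is *$p$-connecting* if the induced morphism $\mathcal Z\times_S\cdots\times_S\mathcal Z\to X^p$ is dominant. It is *covering* if it is $1$-connecting. Its *volume* is $\operatorname{vol}(K_{Z_t})$ for very general $t$. We denote by $v_k(X;p)$ the infimum of the volumes of the $p$-connecting families.

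No restriction is placed on the singularities of the subvarieties $f_t(Z_t)$.

These numbers were introduced by Chen, Lazarsfeld and Moretti. For $X$ of general type they prove [CLM, Theorem F] that there are positive constants, depending on $k$ and $X$, such that
$$a_{k,X}\,p\le v_k(X;p)\le A_{k,X}\,p\qquad(p\gg0).$$
The problem is to find the true coefficient. For curves, they ask which values it can take [CLM, Problem 1.8].

We solve the problem in every dimension and codimension when $K_X$ is sufficiently positive at a general point. For the other varieties of general type we obtain an explicit lower bound, and the exact coefficient remains open.

### 1.2. The upper bound

We begin by computing what complete intersections give. The computation is elementary, and it identifies the constant to be proved optimal.

**Proposition 1.2.** *For every $X$ we have*
$$v_k(X;p)\le m^k\,n!\,p+O(p^{1-1/n}).$$

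*Proof.* Let $H$ be very ample and let $d$ be large. Take for $S$ the open subset of $H^0(X,dH)^m$ defining smooth complete intersections of dimension $k$, and let $Z$ be one of them. By the Koszul complex and Kodaira vanishing, the image of $H^0(X,dH)$ in $H^0(Z,dH)$ has dimension
$$h^0(X,dH)-m=\frac{H^n}{n!}\,d^n+O(d^{n-1}).$$
If $p$ is at most this number, there are $p$ points of $Z$ imposing independent conditions on $|dH|$. The morphism to $X^p$ is a submersion at the corresponding point, so the family is $p$-connecting. Its volume is
$$(K_X+mdH)^k\cdot(dH)^m=m^kH^nd^n+O(d^{n-1}).$$
We conclude by taking the least admissible $d$. ∎

### 1.3. Statements of the main results

Let $D$ be a big $\mathbb Q$-divisor on $X$. We denote by $\varepsilon(D)$ the supremum of the quotients $s/r$, where $r,s$ are positive integers, $rD$ is integral, and $|rD|$ separates $s$-jets at a general point of $X$. This is the moving Seshadri constant of $D$ at a very general point, see [ELMNP, §6]. Set
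$$\varepsilon_0=n\,m\,\Big(\frac{n!}{k!}\Big)^{1/k}.$$

**Theorem 1.3.** *Let $X$ be of general type. For every $p\ge1$,*
$$v_k(X;p)\ \ge\ m^k\,n!\,p\cdot\min\Big(1,\frac{\varepsilon(K_X)}{\varepsilon_0}\Big)^k.$$
*In particular, if $\varepsilon(K_X)\ge\varepsilon_0$, then*
$$\lim_{p\to\infty}\frac{v_k(X;p)}{p}=\inf_{p\ge1}\frac{v_k(X;p)}{p}=(n-k)^k\,n!.$$

The second assertion follows from the first and from Proposition 1.2.

By the theorem of Hacon–McKernan, Takayama and Tsuji, see [HM] and [Ta], there is an integer $r_n$ such that $|r_nK_X|$ is birational for every $n$-fold of general type. Hence $\varepsilon(K_X)\ge1/r_n$. The first assertion therefore also gives a linear lower bound, valid for all $p$, whose coefficient depends only on $n$ and $k$.

The error term in Proposition 1.2 has the correct order:

**Theorem 1.4.** *If $\varepsilon(K_X)>\varepsilon_0$, there are constants $c_1,c_2>0$ such that, for every $p\ge1$,*
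$$c_1\,p^{1-1/n}\ \le\ v_k(X;p)-m^k\,n!\,p\ \le\ c_2\,p^{1-1/n}.$$

The same method bounds the number of parameters of an arbitrary covering family. Set
$$\varepsilon_1=n\big(m(k+1)\big)^{1/k}\le\varepsilon_0 .$$

**Theorem 1.5.** *Let $X$ be of general type, with $\varepsilon(K_X)\ge\varepsilon_1$. Consider a covering family of $k$-folds of volume $v$ such that the map $t\mapsto f_t(Z_t)$ is generically finite. Then*
$$\dim S\le\frac{v}{(k+1)!}.$$
*On every such $X$, the constant $(k+1)!$ is optimal.*

Finally, these statements have a version on arbitrary varieties.

**Theorem 1.6.** *Let $X$ be any smooth complex projective $n$-fold, and let $B$ be a $\mathbb Q$-divisor such that $K_X+B$ is big. Proposition 1.2 and Theorems 1.3–1.5 hold for $X$ if we replace $\operatorname{vol}(K_{Z_t})$ by $\operatorname{vol}(K_{Z_t}+f_t^*B)$ and $\varepsilon(K_X)$ by $\varepsilon(K_X+B)$.*

### 1.4. Examples: hypersurfaces and products of curves

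A smooth hypersurface $X\subset\mathbb P^{n+1}$ of degree $d>n+2$ satisfies $\varepsilon(K_X)\ge d-n-2$. Theorem 1.4 therefore applies as soon as $d>n+2+\varepsilon_0$. For instance, the least canonical volume of a surface through $p$ general points is asymptotic to

- $6p$ on every smooth threefold of degree $d\ge11$ in $\mathbb P^4$;
- $96p$ on every smooth fourfold of degree $d\ge34$ in $\mathbb P^5$.

A product of curves of genera at least $g\ge2$ satisfies $\varepsilon(K_X)\ge2g-2$. The theorems apply to it for large $g$, even if all the factors are hyperelliptic.

In Chapter 4 we shall see that the limit formula fails for suitable double covers of $\mathbb P^n$. These examples show that the threshold $\varepsilon_0$ is of nearly the right size.

### 1.5. Relation with earlier work

Arapura and Archava [AA] proved that, if $\kappa(X)\ge0$, a curve through $p\ge2$ general points has genus at least $p$. In [CLM, Theorem B] this is improved to $(n-1)(p-1)+1$. The proof there produces sections of the normal sheaf from the family and then applies Clifford's theorem. Our Lemma 3.1 is the higher-dimensional form of the first step, [CLM, Lemma 1.1]. For $k\ge2$ we know of no earlier determination of the coefficient. The parallel question for the degree in place of the volume is the subject of Lehmann's theory of mobility [Le], and we do not treat it.

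A direct count of sections on the $k$-fold produces the denominator $k!$, whereas we need $n!$. We recover the missing $m$ directions by reducing modulo a prime $\ell$ and passing to the Frobenius neighbourhood of the subvariety.

Several ingredients of this step are known.

- Fedorov [Fe, Proposition 5.1] bounds the sections of $\mathcal O(t)$ on Frobenius thickenings of a smooth subvariety of projective space. He uses truncated symmetric powers of the conormal bundle and its slopes on a curve section. The count in Sections 2.3 and 2.4 is of the same kind.
- The link between separation of jets and generation of a Frobenius direct image is that of Mustață and Schwede [MS].
- The filtration used in Section 2.2 is the canonical filtration studied by Sun [Su].
- Restrictions of Frobenius direct images to subvarieties appear in [CO], following Mallory. A Frobenius rescaling of Hilbert functions is used in [DH].

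The additional point here is that the count applies to a vector bundle given only on a resolution of the subvariety. The bundle need not extend to $X$, and the singularities of the subvariety contribute no error term.

### 1.6. Conventions

We put $x_+=\max(x,0)$ and $|a|=\sum a_i$. The letter $p$ always denotes a number of points, and $\ell$ a prime. The properties of truncated symmetric powers and of bundles on curves that we need are collected in the Appendix.

## 2. Frobenius neighbourhoods and a bound for sections

### 2.1. Introduction

In this chapter we fix the following data over $\mathbb C$.

1. A morphism $f:Z\to X$ from a smooth projective $k$-fold, which is an immersion at the general point. We assume that the kernel $N^*$ of $f^*\Omega_X\to\Omega_Z$ is a subbundle. It has rank $m$, and $N$ denotes its dual.
2. A line bundle $L$ on $X$ which separates $s$-jets at a general point of $f(Z)$, where $s\ge1$.
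3. A very ample divisor $A$ on $Z$, and a flag $Z=Z_k\supset\cdots\supset Z_1=C$ of smooth connected subvarieties, each cut out on the preceding one by a member of $|A|$. We put $\delta=A^k=A\cdot C$.
4. An open subset $U\subset Z$ containing $C$.

Let $\mu_1\ge\cdots\ge\mu_m$ be the Harder–Narasimhan slopes of $N|_C$, repeated according to the ranks, and put
$$\eta=\frac ns\,(f^*L\cdot C).$$
The aim of the chapter is the following estimate.

**Proposition 2.1.** *Let $Q$ be a vector bundle on $U$ whose restriction to $C$ is semistable of slope $\sigma$. Then*
$$h^0(U,Q)\le\frac{\operatorname{rk}Q}{k!\,\delta^{k-1}}\int_{[0,1]^m}\Big(\sigma+\eta-\sum_{i=1}^m a_i\mu_i\Big)_+^k\,da .$$

### 2.2. An inequality in positive characteristic

In this section $X$, $Z$, $f$, $N$ and $U$ are as above, but are defined over an algebraically closed field of characteristic $\ell$. We denote by $F$ the absolute Frobenius morphism and by $T^j$ the $j$-th truncated symmetric power.

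**Lemma 2.2.** *Let $M$ be a line bundle on $X$ which separates $n(\ell-1)$-jets at a point $x\in f(U)$. For every vector bundle $Q$ on $U$,*
$$\ell^{\,n}\,h^0(U,Q)\le\sum_{j\ge0}h^0\big(U,\ F^*Q\otimes f^*M\otimes T^j(N^*)\big).$$

*Proof.* The sheaf $P=F_*M$ is locally free of rank $\ell^n$. Its fibre at $x$ is $M/\mathfrak m_x^{[\ell]}M$, where $\mathfrak m_x^{[\ell]}$ is generated by the $\ell$-th powers of the elements of $\mathfrak m_x$. Since $\mathfrak m_x^{n(\ell-1)+1}\subset\mathfrak m_x^{[\ell]}$, this fibre is generated by global sections. We obtain an injection $\mathcal O_U^{\oplus\ell^n}\to f^*P|_U$, whence
$$\ell^{\,n}\,h^0(U,Q)\le h^0(U,Q\otimes f^*P).\tag{2.1}$$

Pull-back of sections by $F$ is injective and semilinear. As the ground field is perfect, the sections $F^*u$, for $u\in H^0(U,Q\otimes f^*P)$, form a vector subspace
$$W\subset H^0(U,F^*Q\otimes f^*F^*P)$$
whose dimension is the right-hand side of (2.1).

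Now $F^*P=\mathcal O_X\otimes_{\mathcal O_X^\ell}M$. The powers of the ideal of the diagonal filter this bundle by subbundles, with successive quotients $M\otimes T^j(\Omega_X)$. Explicitly, choose local coordinates $x_1,\dots,x_n$, trivialize $M$, and put $y_i=1\otimes x_i-x_i\otimes1$. Then
$$F^*P=\mathcal O_X[y_1,\dots,y_n]/(y_1^\ell,\dots,y_n^\ell),$$
filtered by the order in $y$. The pull-back by $F$ of a local section $g$ of $P$ is its truncated Taylor expansion
$$1\otimes g=\sum_{0\le b_i<\ell}\frac{\partial^bg}{b!}\,y^b.\tag{2.2}$$

Let $W=W_0\supset W_1\supset\cdots$ be the induced finite filtration. Taking the term of order $j$ gives an injection
$$W_j/W_{j+1}\hookrightarrow H^0\big(U,F^*Q\otimes f^*M\otimes T^j(f^*\Omega_X)\big).$$
It remains to show that these terms take their values in the subbundle $F^*Q\otimes f^*M\otimes T^j(N^*)$.

This can be checked in the completion at a general point of $U$. There we choose the coordinates so that $f$ identifies $Z$ with $\{x_{k+1}=\cdots=x_n=0\}$, and we choose a frame $(q_\alpha)$ of $Q$. A section $u$ of $Q\otimes f^*P$ is represented by $\sum q_\alpha\otimes g_\alpha$, where the $g_\alpha$ are power series in $x_1,\dots,x_n$.

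By (2.2), the condition $F^*u\in W_j$ implies that $\partial^bg_\alpha|_Z=0$ for $|b|<j$. Let $|b|=j$, and suppose that $b_i>0$ for some $i\le k$. The derivation $\partial_i$ is tangent to $Z$, so
$$\partial^bg_\alpha|_Z=\partial_i\big(\partial^{b-e_i}g_\alpha|_Z\big)=0,$$
where $e_i$ is the $i$-th unit vector. The term of order $j$ thus involves only $y_{k+1},\dots,y_n$. These correspond to the frame $dx_{k+1},\dots,dx_n$ of $N^*$, which proves the lemma. ∎

### 2.3. Restriction to a curve

The next lemma is the usual count by successive hyperplane sections, as in the Le Potier–Simpson estimate [HL, §3.3]. It holds in any characteristic.

**Lemma 2.3.** *Let $E$ be a vector bundle on $U$. Suppose that $E|_C$ has a filtration whose successive quotients are vector bundles $E_\alpha$, and that every invertible subsheaf of $E_\alpha$ has degree at most $\sigma_\alpha$. Then*
$$h^0(U,E)\le\sum_\alpha\operatorname{rk}E_\alpha\sum_{b\in\mathbb N^{k-1}}\big(\sigma_\alpha+1-\delta|b|\big)_+ .$$

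*Proof.* For $i\ge2$, the variety $U\cap Z_i$ is irreducible and contains the non-empty divisor $U\cap Z_{i-1}$. We filter sections by their order of vanishing along this divisor. Doing so for $i=k,\dots,2$ gives
$$h^0(U,E)\le\sum_{b\in\mathbb N^{k-1}}h^0\big(C,E(-|b|A)|_C\big).$$
Suppose that all invertible subsheaves of a bundle $G$ on $C$ have degree at most $\tau$. A non-zero section of $G$ then vanishes at no more than $\tau$ points, so $h^0(C,G)\le\operatorname{rk}G\cdot(\tau+1)_+$. We apply this to the bundles $E_\alpha(-|b|A)$. ∎

### 2.4. Proof of Proposition 2.1

Fix a rational number $\theta>0$ and $h$ linearly independent sections of $Q$. Let $G_1,\dots,G_e$ be the Harder–Narasimhan quotients of $N|_C$. In the terminology of the Appendix, $Q|_C$ is bounded by $\sigma+\theta$, and $G_i^*$ is bounded by $-\mu(G_i)+\theta$.

We spread out all the data over a finitely generated subring of $\mathbb C$. After localizing this ring, the following properties hold on every geometric closed fibre.

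- Conditions 1–4 of Section 2.1 are satisfied.
- The $h$ sections are independent, since their independence is witnessed by their values at finitely many points.
- The bundle $N|_C$ is filtered with quotients $G_i$, and the above bounds for $Q|_C$ and the $G_i^*$ still hold, by Lemma A.2.

Such fibres exist in arbitrarily large characteristic $\ell$. We work on one of them.

Put $c=\lceil n(\ell-1)/s\rceil$ and $M=L^{\otimes c}$. At a point where $L$ separates $s$-jets, each monomial of degree at most $s$ is the initial form of a section of $L$. Taking products, we see that $M$ separates $cs$-jets there. Thus Lemma 2.2 applies, and
$$f^*M\cdot C=\ell\eta+O(1),$$
where $O(1)$ is bounded independently of $\ell$.

By Lemma A.1, the restriction to $C$ of $\bigoplus_jF^*Q\otimes f^*M\otimes T^j(N^*)$ has a filtration with quotients
$$F^*Q\otimes f^*M\otimes T^{j_1}(G_1^*)\otimes\cdots\otimes T^{j_e}(G_e^*).$$
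Each $T^{j_i}(G_i^*)$ embeds in $(G_i^*)^{\otimes j_i}$. By Lemma A.2, the invertible subsheaves of such a quotient have degree at most
$$\ell(\sigma+\theta)+f^*M\cdot C-\sum_i j_i\big(\mu(G_i)-\theta\big).$$

The rank of this quotient is $\operatorname{rk}Q$ times the number of $a\in\{0,\dots,\ell-1\}^m$ whose sum over the indices belonging to $G_i$ is $j_i$, for each $i$. For such an $a$ we have $\sum j_i\mu(G_i)=\sum a_i\mu_i$ and $\sum j_i\le m\ell$. Lemmas 2.2 and 2.3 now give
$$\ell^{\,n}h\le\operatorname{rk}Q\sum_{a\in\{0,\dots,\ell-1\}^m}\ \sum_{b\in\mathbb N^{k-1}}\Big(\ell\big(\sigma+\eta+(m+1)\theta\big)-\sum_i a_i\mu_i-\delta|b|+O(1)\Big)_+ .$$

There are $m+k-1=n-1$ summation variables. After division by $\ell^n$, the right-hand side is therefore a Riemann sum in $(a/\ell,b/\ell)$. We let $\ell$ tend to infinity, and then $\theta$ tend to $0$. This yields
$$h\le\operatorname{rk}Q\int_{[0,1]^m}\int_{\mathbb R_+^{k-1}}\Big(\sigma+\eta-\sum_i a_i\mu_i-\delta|b|\Big)_+db\,da .$$
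The inner integral is computed by the elementary formula
$$\int_{\mathbb R_+^{d}}(\alpha-\beta|b|)_+^{\,j}\,db=\frac{j!}{(j+d)!}\,\frac{\alpha_+^{\,j+d}}{\beta^{d}}\qquad(\beta>0),\tag{2.3}$$
with $j=1$ and $d=k-1$. The proposition follows. ∎

## 3. Application to families of subvarieties

### 3.1. Introduction

We now prove the lower bounds for the volume, directly in the setting of Theorem 1.6. Thus $D=K_X+B$ is a big $\mathbb Q$-divisor, and the volume of a family is that of $K_{Z_t}+f_t^*B$. This volume does not change if $Z_t$ is replaced by a higher smooth model. Theorems 1.3–1.5 correspond to $B=0$. The proof of Proposition 1.2 applies unchanged with $D$ in place of $K_X$.

We fix positive integers $r,s$ such that $L=\mathcal O_X(rD)$ separates $s$-jets on a dense open subset of $X$, and we put
$$\lambda=s/r .$$
We also fix a covering family and a very general point $t\in S$. The subvariety $f_t(Z_t)$ meets the open subset just mentioned.

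### 3.2. The normal bundle

Let $Z\to Z_t$ be a birational morphism from a smooth projective variety, and let $f:Z\to X$ be the induced map. The kernel $N^*$ of $f^*\Omega_X\to\Omega_Z$ defines a rational section of a Grassmann bundle. By resolving this section, we may assume that $N^*$ is a subbundle. This remains true on every higher smooth model.

**Lemma 3.1.** *On such a model the following properties hold.*

1. *The divisor class $K_Z-f^*K_X-\det N$ is effective.*
2. *Suppose that the family is $p$-connecting. If $U\subset Z$ is a non-empty open set and $Q$ is a locally free quotient of $N|_U$, then $h^0(U,Q)\ge p\operatorname{rk}Q$. Moreover, $N$ is generically generated by its global sections.*
3. *If $t\mapsto f_t(Z_t)$ is generically finite, then $h^0(Z,N)\ge\dim S$.*

*Proof.* For (1), take the determinant of the generically bijective map $f^*\Omega_X/N^*\to\Omega_Z$.

Next, pull back to $Z$ the differential $T_{\mathcal Z}|_{Z_t}\to f_t^*T_X$ and compose it with $f^*T_X\to N$. The composite kills the pull-back of $T_{Z_t}$ generically, hence everywhere. It therefore induces a linear map
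$$\chi:T_tS\to H^0(Z,N).$$

Suppose that the family is $p$-connecting. By generic smoothness, the morphism to $X^p$ is a submersion at $(t;z_1,\dots,z_p)$ for general points $z_i$, which we may take in $U$. After division by the tangent spaces of $Z$ at these points, this says that $\chi(T_tS)$ maps onto $\bigoplus N_{z_i}$. It then maps onto $\bigoplus Q_{z_i}$, which gives (2).

For (3), shrink $S$ so that the images $f_t(Z_t)$ form a flat family of integral subschemes. The map from $S$ to the Hilbert scheme is generically finite, hence an immersion at $t$. Thus $T_tS$ injects into the space of sections of the normal sheaf of $f_t(Z_t)$. That sheaf is torsion-free, and on a dense open set this injection coincides with $\chi$. Hence $\chi$ is injective. ∎

### 3.3. Choice of a polarization

Put $\Lambda=K_Z+f^*B$. The divisor $f^*D$ is big, since $|rD|$ defines an immersion at a general point of $f(Z)$. By Lemma 3.1, the classes $\det N$ and $\Lambda-f^*D-\det N$ are effective. So $\Lambda$ is big.

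**Lemma 3.2.** *Let $\theta>0$. After replacing $Z$ by a higher smooth model, there is an ample divisor $A$ such that*
$$V:=\frac{(\Lambda\cdot A^{k-1})^k}{(A^k)^{k-1}}\le\operatorname{vol}(\Lambda)+\theta .$$

*Proof.* For $k=1$ we have $V=\deg\Lambda=\operatorname{vol}(\Lambda)$. In general, Fujita's approximation theorem [La, Theorem 11.4.4] gives modifications on which $\Lambda\equiv A+E$, where $A$ is an ample $\mathbb Q$-divisor, $E$ is effective, and $A^k$ is arbitrarily close to $\operatorname{vol}(\Lambda)$. The orthogonality estimate [BDPP, Theorem 4.1] states that
$$(E\cdot A^{k-1})^2\le c\,\big(\operatorname{vol}(\Lambda)-A^k\big),$$
with $c$ independent of the approximation. Hence $V$ tends to $\operatorname{vol}(\Lambda)$.

The expression defining $V$ is continuous and homogeneous of degree $0$ in $A$. We may therefore pass to a resolution, perturb $A$ to an ample class, and clear denominators. ∎

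Consider the Harder–Narasimhan filtration of $N$ with respect to $A$. Its quotients $G_1,\dots,G_e$ are torsion-free and slope semistable, with decreasing slopes. Let $U$ be the open set on which they are all locally free. Its complement has codimension at least $2$.

We replace $A$ by a large multiple, which does not change $V$, and we choose a general flag $Z=Z_k\supset\cdots\supset Z_1=C$ cut out by members of $|A|$. Then $C\subset U$. By Flenner's restriction theorem [HL, Theorem 7.1.1], the bundles $G_i|_C$ are semistable. We are thus in the situation of Section 2.1, and the $G_i|_C$ are the Harder–Narasimhan quotients of $N|_C$.

We normalize all degrees by $w=\Lambda\cdot C$, and put
$$x=\frac{f^*D\cdot C}{w},\qquad\nu_i=\frac{\mu_i}{w}.$$
The last quotient $G_e$ is generically generated by global sections, so $\mu_m\ge0$. With Lemma 3.1 (1), this gives
$$x>0,\qquad\nu_1\ge\cdots\ge\nu_m\ge0,\qquad x+\sum_i\nu_i\le1.\tag{3.1}$$

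We have $\eta/w=nx/\lambda$ and $w^k/\delta^{k-1}=V$. For a bundle $Q$ on $U$ with $Q|_C$ semistable of slope $\sigma$, Proposition 2.1 becomes
$$\frac{h^0(U,Q)}{\operatorname{rk}Q}\le\frac V{k!}\int_{[0,1]^m}\Big(\frac\sigma w+\frac{nx}\lambda-\sum_ia_i\nu_i\Big)_+^k\,da.\tag{3.2}$$

### 3.4. Proof of Theorem 1.3

Suppose that the family is $p$-connecting, and put $y=m\nu_m$. By (3.1) we have $x+y\le1$.

We apply (3.2) to $Q=G_e|_U$, for which $\sigma/w=\nu_m$. By Lemma 3.1 (2) the left-hand side is at least $p$. Since $\nu_i\ge\nu_m$ for all $i$, we get
$$p\le\frac V{k!}\int_{[0,1]^m}\Big(\frac ym\,(1-|a|)_++\frac{nx}\lambda\Big)^kda .$$
By (2.3), the integral of $(1-|a|)_+^k$ over the cube is $k!/n!$. Minkowski's inequality in $L^k([0,1]^m)$ gives
$$p\le\frac V{k!}\Big(\frac ym\Big(\frac{k!}{n!}\Big)^{1/k}+\frac{nx}\lambda\Big)^k .$$
By the definition of $\varepsilon_0$, this is
$$m^k\,n!\,p\le V\Big(y+\frac{\varepsilon_0}\lambda\,x\Big)^k.\tag{3.3}$$

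The quantity in parentheses is at most $\max(1,\varepsilon_0/\lambda)$. Letting $\theta$ tend to $0$ in Lemma 3.2, we find
$$\operatorname{vol}(\Lambda)\ge m^k\,n!\,p\cdot\min(1,\lambda/\varepsilon_0)^k .$$
The volume of the family does not depend on $r$ and $s$. We may therefore let $\lambda$ tend to $\varepsilon(D)$, which proves the theorem. ∎

### 3.5. Proof of Theorem 1.4

The upper bound is Proposition 1.2. For the lower bound, choose $r,s$ once and for all with $\lambda>\varepsilon_0$, and put $\gamma=1-\varepsilon_0/\lambda>0$. The number
$$\tau=y+(1-\gamma)x$$
is at most $1$. So (3.3) gives $V\ge p\ge1$ and
$$V-m^k\,n!\,p\ge V(1-\tau^k)\ge V(1-\tau).\tag{3.4}$$

If $y\le1/2$, then $\tau\le y+(1-\gamma)(1-y)$, so
$$1-\tau\ge\gamma/2\ge(\gamma/2)\,V^{-1/n}.$$

If $y\ge1/2$, we apply (3.2) to $Q=\mathcal O_U$ and extend the domain of integration to $\mathbb R_+^m$. By (2.3),
$$1\le\frac V{k!}\int_{\mathbb R_+^m}\Big(\frac{nx}\lambda-\frac ym|a|\Big)_+^kda\le\frac{V}{n!}\Big(\frac{nx}\lambda\Big)^n(2m)^m .$$
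Hence $x\ge c\,V^{-1/n}$, where $c>0$ depends only on $n$, $k$ and $\lambda$. It follows that $1-\tau\ge\gamma x\ge\gamma c\,V^{-1/n}$.

Put $c_1=\gamma\min(c,1/2)$. In both cases (3.4) gives
$$V-m^k\,n!\,p\ge c_1V^{1-1/n}\ge c_1\,p^{1-1/n}.$$
The constant $c_1$ depends neither on the family nor on $\theta$. We conclude by letting $\theta$ tend to $0$. ∎

### 3.6. Proof of the inequality in Theorem 1.5

By Lemma 3.1 (3),
$$\dim S\le h^0(Z,N)\le\sum_{j=1}^eh^0(U,G_j).$$
We apply (3.2) to each $G_j$. As all the $\nu_i$ are non-negative,
$$\dim S\le\frac V{k!}\sum_{i=1}^m\int_{[0,1]^m}\Big(\nu_i+\frac{nx}\lambda-\sum_ja_j\nu_j\Big)_+^kda\le\frac V{k!}\sum_{i=1}^m\int_0^1\Big(\nu_i(1-u)+\frac{nx}\lambda\Big)^kdu .$$

We use Minkowski's inequality on the disjoint union of $m$ unit intervals, together with $(\sum\nu_i^k)^{1/k}\le\sum\nu_i$. This gives
$$\dim S\le\frac V{k!}\Big(\frac{\sum\nu_i}{(k+1)^{1/k}}+m^{1/k}\,\frac{nx}\lambda\Big)^k=\frac V{(k+1)!}\Big(\sum_i\nu_i+\frac{\varepsilon_1}\lambda\,x\Big)^k .$$
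By (3.1), the quantity in the last parentheses is at most $\max(1,\varepsilon_1/\lambda)$. We let $\theta$ tend to $0$, and then $\lambda$ tend to $\varepsilon(D)\ge\varepsilon_1$. ∎

## 4. Examples

### 4.1. Introduction

Two points remain. We first check that the constant in Theorem 1.5 is optimal, which completes the proofs of Theorems 1.5 and 1.6. We then show that the positivity hypothesis in the limit formula cannot be omitted.

### 4.2. Covering families with many parameters

Let $H$ be very ample on $X$ and let $d$ be large. Consider the smooth complete intersections of $m-1$ members of $|H|$ and one member of $|dH|$. Parametrized by a smooth open subset of their locus in the Hilbert scheme, they form a covering family to which Theorem 1.5 applies. With $D=K_X+B$ as before, its volume is
$$\big(D+(m-1+d)H\big)^k\cdot dH^m=H^nd^{k+1}+O(d^k).$$

Fix a smooth intersection $Y$ of $m-1$ members of $|H|$. The members of the family contained in $Y$ already depend on
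$$h^0(Y,dH)-1=\frac{H^n}{(k+1)!}\,d^{k+1}+O(d^k)$$
parameters. The constant $(k+1)!$ therefore cannot be increased.

### 4.3. Double covers of projective space

For curves, the following construction is a variant of [CLM, Example 1.6].

**Proposition 4.1.** *Let $X\to\mathbb P^n$ be the double cover branched along a smooth hypersurface of degree $2b$, with $b\ge n+2$. Then $\varepsilon(K_X)\ge b-n-1$, and for all large $p$,*
$$v_k(X;p)\le2\,b^k\,p .$$

*Proof.* Let $H$ be the pull-back of a hyperplane. Then $K_X=(b-n-1)H$, and $|H|$ separates $1$-jets at a general point. This gives the first assertion.

Let $R=\mathbb P^{k-1}\times\mathbb P^1$ and let $q$ be large. A general choice of $n+1$ sections of $\mathcal O_R(1,q)$ defines a morphism $R\to\mathbb P^n$ which is birational onto its image and transverse to the branch hypersurface. Since $h^0(\mathcal O_R(1,q))=k(q+1)$, these morphisms send $k(q+1)$ fixed general points of $R$ to general points of $\mathbb P^n$. The fibre products $Z=R\times_{\mathbb P^n}X$ are smooth and connected, and they form a $k(q+1)$-connecting family in $X$.

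The canonical bundle of $Z$ is the pull-back of the ample bundle $\mathcal O_R(b-k,\,bq-2)$. Hence
$$\operatorname{vol}(K_Z)=2k\,(b-k)^{k-1}(bq-2)\le2b^k\,kq .$$
It suffices to take $q=\lceil p/k\rceil-1$. ∎

The limit formula of Theorem 1.3 thus fails for these varieties whenever $2b^k<m^kn!$, that is, whenever
$$b<\frac{(k!/2)^{1/k}}{n}\,\varepsilon_0 .$$
We have $(k!/2)^{1/k}\ge k/3$. It follows that the hypothesis $\varepsilon(K_X)\ge\varepsilon_0$ cannot be replaced by $\varepsilon(K_X)\ge\varepsilon'$ for any $\varepsilon'$ with
$$1\le\varepsilon'\le\frac{k}{3n}\,\varepsilon_0-n-2 .$$
Indeed, $b=\lceil\varepsilon'\rceil+n+1$ gives a counterexample.

## Appendix: truncated symmetric powers and bundles on curves

We recall here the two lemmas used in Section 2.4.

Let $G$ be a vector bundle in characteristic $\ell$. Its *truncated symmetric algebra* $\bigoplus_jT^j(G)$ is the quotient of $\operatorname{Sym}G$ by the ideal generated by the $\ell$-th powers of the local sections of $G$. If $g_1,\dots,g_\rho$ is a local frame of $G$, the monomials $g^a$ with $0\le a_i<\ell$ and $|a|=j$ form a local frame of $T^j(G)$.

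**Lemma A.1.**

1. *If $G'\subset G$ is a subbundle, then $T^j(G')$ is a subbundle of $T^j(G)$.*
2. *A filtration of $G$ by subbundles, with quotients $G_1,\dots,G_e$, induces a filtration of $T^j(G)$ with quotients $\bigotimes_iT^{j_i}(G_i)$, where $\sum j_i=j$.*
3. *The bundle $T^j(G)$ embeds in $G^{\otimes j}$.*

*Proof.* The first two assertions are read off from the monomial frame associated with an adapted frame of $G$.

For the third, consider the symmetrization map $\operatorname{Sym}^jG\to G^{\otimes j}$. It sends $g^a$ to $a!$ times the sum of the distinct tensors obtained by ordering the factors of $g^a$. Its kernel is therefore spanned by the monomials having an exponent at least $\ell$. ∎

Now let $G$ be a vector bundle on a smooth projective curve, in any characteristic, and let $\sigma\in\mathbb Q$. We say that $G$ is *bounded by $\sigma$* if the twist of $G^*$ by a $\mathbb Q$-divisor of degree $\sigma$ is ample, in the sense of [La, §6.2].

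**Lemma A.2.**

1. *In characteristic $0$, a semistable bundle of slope less than $\sigma$ is bounded by $\sigma$.*
2. *Being bounded by $\sigma$ is an open condition in families.*
3. *If $G$ and $G'$ are bounded by $\sigma$ and $\sigma'$, then $G\otimes G'$ is bounded by $\sigma+\sigma'$. In characteristic $\ell$, the bundle $F^*G$ is bounded by $\ell\sigma$.*
4. *If $G$ is bounded by $\sigma$, every invertible subsheaf of $G$ has degree less than $\sigma$.*

*Proof.* Assertion (1) is the criterion of Hartshorne and Miyaoka: in characteristic $0$, a semistable $\mathbb Q$-twisted bundle of positive degree on a curve is ample, see [La, §6.4]. Assertion (2) is the openness of ampleness, applied to a $\mathbb Q$-divisor on the projective bundle of $G^*$.

Ampleness is preserved and detected by finite surjective pull-back. This gives the statement on $F^*G$. It also allows us to make the twists integral, and then the statement on $G\otimes G'$ is the ampleness of a tensor product of ample bundles. In positive characteristic this is Barton's theorem [Ba].

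Finally, the saturation of an invertible subsheaf of $G$ is dual to an invertible quotient of $G^*$. This quotient has positive degree after the twist, which gives (4). ∎
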